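\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[A Myers theorem for Lorentzian manifolds]{A Myers theorem for\\ spatially closed Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a null geodesically complete globally hyperbolic Lorentzian manifold with compact Cauchy hypersurfaces and with $\Ric\geq\lambda g$ for some $\lambda>0$ has finite fundamental group, unless the Cauchy hypersurfaces of its universal cover are cylinders, as in the Nariai space. The theorem holds in every dimension at least three, and applies in particular to vacuum spacetimes with positive cosmological constant. It requires no hypothesis on expansion, genericity, or behavior at infinity.
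\end{abstract}
\maketitle

\section{Introduction.}
By the theorem of Myers, a complete Riemannian manifold whose Ricci curvature has a positive lower bound has finite fundamental group. This paper concerns the following question.
\begin{problem}\label{prob}
Does positive Ricci curvature force a complete Lorentzian manifold to have a small fundamental group?
\end{problem}
The model case is that of the de Sitter space.
\begin{theorem}[Calabi--Markus~\cite{CM}]
Only finite groups of isometries act properly discontinuously on $O(n+1,1)/O(n,1)$.
\end{theorem}
A pseudo-Riemannian manifold with this property is said to exhibit the \emph{Calabi--Markus phenomenon}. Kobayashi~\cite{Kob} conjectured an analogue of Myers' theorem under a positive lower bound on the sectional curvature. By a theorem of Kulkarni~\cite{Kul}, such a bound makes the curvature of an indefinite metric constant in dimension at least three, so the hypothesis has to be changed. Mukuno~\cite{Mu1} established the Calabi--Markus phenomenon for metrics $-dt^2+g_t$ whose closed slices expand exponentially in both time directions. In~\cite{Mu2} he proved that null complete metrics $-dt^2+g_t$ with closed slices have finite fundamental group under the bound
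\begin{equation}\label{eq:AH}
\langle R(u,v)v,u\rangle\geq k\bigl(\langle u,u\rangle\langle v,v\rangle-\langle u,v\rangle^2\bigr),\qquad k>0,
\end{equation}
which was introduced by Andersson--Howard~\cite{AH}.

The hypothesis that corresponds to that of Myers is $\Ric\geq\lambda g$ with $\lambda>0$, read as an inequality between quadratic forms. It holds for all solutions of the Einstein equations with positive cosmological constant whose matter is absent, or is a perfect fluid with $\rho\geq|p|$, or is a scalar field with nonnegative potential. It does not imply the timelike convergence condition, on which the theorem of Hawking and Penrose rests. It does imply the \emph{null energy condition}, namely $\Ric(L,L)\geq0$ for null $L$.

Under the null energy condition, several partial answers to Problem~\ref{prob} are known for spacetimes with compact Cauchy hypersurfaces. Andersson--Galloway~\cite{AG} proved that the fundamental group is finite if there is a regular conformal infinity of de Sitter type in both the past and the future. In dimension four, Galloway--Ling~\cite{GL1} proved that it is finite if the spacetime is past null complete and some Cauchy hypersurface expands in all directions. Ling--Rossdeutscher--Simon--Steinbauer~\cite{LRSS} treated $2$-convex Cauchy hypersurfaces. These last two works rely on minimal surfaces and on the topology of three-manifolds.

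We make no assumption of this kind. Throughout the paper, $(M,g)$ is a connected, time-oriented, globally hyperbolic Lorentzian manifold of dimension $n+1\geq3$, which has compact Cauchy hypersurfaces and is null geodesically complete. We impose the following condition, which is weaker than $\Ric\geq\lambda g$ for a positive function $\lambda$:
\begin{enumerate}
\item[(H)] $\Ric(L,L)\geq0$ for every null vector $L$; and if $\Ric(L,L)=0$, then $\Ric(Y,Y)>0$ for every nonzero spacelike vector $Y$ orthogonal to $L$.
\end{enumerate}
Recall that a \emph{null line} is an inextendible achronal null geodesic. Our main result is as follows.
\begin{theorem}\label{main}
One of the following holds.
\begin{enumerate}
\item[(i)] The group $\pi_1(M)$ is finite.
\item[(ii)] The group $\pi_1(M)$ contains $\Z$ with finite index, and the Cauchy hypersurfaces of the universal cover $\tM$ are diffeomorphic to $\R\times\Sigma$, with $\Sigma$ closed and simply connected. Moreover, every point of $\tM$ lies on a totally geodesic null hypersurface that is ruled by null lines and has compact cross-sections.
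\end{enumerate}
\end{theorem}
Case (ii) occurs for the Nariai space, the Einstein product of the de Sitter surface with $S^{n-1}$, $n\geq3$. The flat manifold $\R\times T^n$ shows that the strict inequality in (H) is needed. Completeness is needed in both time directions: over a closed hyperbolic manifold $(S,h)$, the metric $-dt^2+(\sinh t)^2h$, $t>0$, is future complete and has constant curvature one. We do not treat the null energy condition alone.

Theorem~\ref{main} can be read as a singularity theorem. If the fundamental group of a closed manifold is neither finite nor virtually cyclic, then \emph{every} globally hyperbolic solution of the Einstein equations of the above types with that spatial topology is null incomplete. This includes $S^2\times T^2$ and $S^2\times P$ for any closed aspherical $P$ of dimension at least two, although these manifolds carry positive scalar curvature.

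The exceptional case is easily excluded.
\begin{corollary}\label{cor}
Suppose that $n=2$, or that there is a single point of $M$ at which $\Ric(L,L)>0$ for all null $L$. Then $\pi_1(M)$ is finite. Furthermore, $\tM$ exhibits the Calabi--Markus phenomenon unless it is periodic in time, that is, unless an isometry preserving the time orientation maps some Cauchy hypersurface into its own chronological future.
\end{corollary}

The proof starts from the null splitting theorem of Galloway~\cite{Ga}, by which each null line of $\tM$ lies in a totally geodesic null hypersurface. We call these hypersurfaces walls. A single wall does not control the Ricci curvature of its cross-section, but an infinitesimal deformation of the wall does. When $\pi_1(M)$ is infinite, we produce such a deformation and deduce that the cross-section is compact.

Walls are studied in Section~\ref{sec2}. Theorem~\ref{main} is proved in Section~\ref{sec3}, and Corollary~\ref{cor} in Section~\ref{sec4}. For standard causality theory we refer to~\cite{ON}.

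\section{Totally Geodesic Null Hypersurfaces in $\tM$.}\label{sec2}
In this section we give two criteria for a wall to have compact cross-section, Lemmas~\ref{limit} and~\ref{cocompact}.

By Bernal--S\'anchez~\cite{BS}, we may write $M=\R\times S$ and $g=-\beta\,dt^2+g_t$ with $\beta>0$, where all slices are Cauchy hypersurfaces. The same then holds for every connected covering $\R\times S_1$ of $M$. The group $\Gamma=\pi_1(M)$ acts on $\tM=\R\times\tS$ through the second factor. We identify $S_1$ with the slice $\{t=0\}$; since $t$ can be shifted, this slice is arbitrary. Let $T$ be its future unit normal. For a unit vector $\nu$ tangent to $S_1$, let $\gamma_\nu:\R\to\R\times S_1$ be the null geodesic with $\gamma_\nu'(0)=T+\nu$.

By (H) and compactness of $S$, there is $\lambda>0$ such that all orthonormal pairs $\nu,Y$ tangent to the slice satisfy
\begin{equation}\label{eq:lambda}
\Ric(T+\nu,T+\nu)=0\quad\Longrightarrow\quad\Ric(Y,Y)\geq\lambda .
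\end{equation}

Let $\Sigma\subset S_1$ be a hypersurface with unit normal $\nu$, and put $L=T+\nu$. Its \emph{null second fundamental form} and its \emph{expansion} are $\chi(Y,Z)=\langle\nabla_YL,Z\rangle$ and $\theta=\tr\chi$. They extend along $\gamma_\nu$ up to the first focal point, and satisfy the Riccati and Raychaudhuri equations
\begin{equation}\label{eq:ray}
\chi'+\chi^2+\langle R(\,\cdot\,,\gamma_\nu')\gamma_\nu',\,\cdot\,\rangle=0,
\qquad
\theta'=-|\chi|^2-\Ric(\gamma_\nu',\gamma_\nu').
\end{equation}
For the normal graph of a small function $u$ over a fixed hypersurface of $S_1$, the condition $\chi=0$ takes the form
\begin{equation}\label{eq:graph}
\Hess u=F(y,u,du)
\end{equation}
with $F$ smooth. Along any curve this is an ordinary differential equation for $(u,du)$. Hence two hypersurfaces with $\chi=0$ that share a unit normal vector coincide near its base point.

Suppose that $S_1=A\cup B$, where $A$ and $B$ are closed domains with disjoint interiors and a common compact smooth boundary $\Sigma$, and that $\nu$ points into $B$. We call $y\in\Sigma$ \emph{future-free} if $\gamma_{\nu(y)}([0,\infty))$ misses $I^+(A)$, and \emph{past-free} if $\gamma_{\nu(y)}((-\infty,0])$ misses $I^-(B)$. Since the chronology relation is open, both properties pass to limits when the point and the domains converge smoothly. The next lemma is a form of the argument of Penrose~\cite{Pe}.

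\begin{lemma}\label{penrose}
\begin{enumerate}
\item[(i)] If $y$ is future-free, then $\theta(y)\geq\int_0^\infty|\chi|^2$, the integral being taken along $\gamma_{\nu(y)}$. If $y$ is past-free, then $\theta(y)\leq0$.
\item[(ii)] A future-free point exists if $B$ is noncompact, or if some inextendible causal curve misses $I^+(A)$. A past-free point exists if $A$ is noncompact, or if some inextendible causal curve misses $I^-(B)$.
\item[(iii)] If $y$ is both future-free and past-free, then $\gamma_{\nu(y)}$ is a null line.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii) it suffices to treat the future.

(i) The ray has no focal point, since beyond one it would enter $I^+(A)$. By~\eqref{eq:ray} and completeness, $\theta\geq0$ all along the ray. Now integrate~\eqref{eq:ray}.

(ii) Every point of $\partial I^+(A)\cap\{t>0\}$ lies on a geodesic $\gamma_{\nu(y)}$ with $y\in\Sigma$. If $t$ is unbounded on this set, a limit of the corresponding points $y$ is future-free. Otherwise $I^+(A)$ contains a slice $\{t=t_0\}$, because the slices are connected. Then every inextendible causal curve meets $I^+(A)$. Moreover, for $x$ in the interior of $B$, the line $\R\times\{x\}$ meets $\partial I^+(A)$ at a point of the compact set $J^+(\Sigma)\cap\{t\leq t_0\}$. So $B$ is compact.

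(iii) If $\gamma_{\nu(y)}$ is not achronal, a timelike curve joins its past half to its future half. This curve passes through $A$ or $B$, contrary to one of the two assumptions.
\end{proof}

\begin{theorem}[Galloway~{\cite[Section 4]{Ga}}; see also~{\cite[Section 2]{GS}}]\label{galloway}
Let $\gamma$ be a null line in a null geodesically complete spacetime satisfying the null energy condition. Then the connected components of $\partial I^+(\gamma)$ and of $\partial I^-(\gamma)$ that contain $\gamma$ coincide. They form a smooth, properly embedded, achronal, totally geodesic null hypersurface.
\end{theorem}

A \emph{wall} is a hypersurface $N\subset\tM$ obtained in this way. Two walls that are tangent at a point are equal, since they are closed, connected and totally geodesic. Every null generator $\gamma$ of $N$ is a null line, whose wall is therefore $N$. Thus
\begin{equation}\label{eq:wall}
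N\subset\partial I^+(\gamma)\cap\partial I^-(\gamma)\quad\text{for every generator }\gamma\text{ of }N.
\end{equation}
As $\tM$ is simply connected, $\tM\setminus N$ has two components $N^-$ and $N^+$. We label them so that future directed causal curves transverse to $N$ pass from $N^-$ to $N^+$. In particular $I^\pm(\overline{N^\pm})\subset N^\pm$.

The \emph{section} of $N$ is $\Sigma=N\cap\tS$. Each generator meets it once, so it is connected, and whether it is compact does not depend on the slice. It is complete, being closed in $\tS$. We choose its normal $\nu$ so that $L=T+\nu$ is tangent to $N$; then $\nu$ points into $N^-$. Since $\chi=0$ along $N$, equation~\eqref{eq:ray} gives
\begin{equation}\label{eq:tidal}
\langle R(Y,\gamma')\gamma',Z\rangle=0,\qquad\Ric(\gamma',\gamma')=0
\end{equation}
along every generator $\gamma$, for $Y,Z$ tangent to $N$.

\begin{lemma}\label{cross}
If two distinct walls $N$ and $N'$ meet, then every generator of $N$ meets $N'$ exactly once, and transversally.
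\end{lemma}
\begin{proof}
At a common point the null directions of the two walls differ. So the generators of $N$ are transverse to $N'$, and they cross it at most once, from $N'^-$ to $N'^+$. If a generator lay in $N'^{\pm}$, then \eqref{eq:wall} would give $N\subset\overline{N'^{\pm}}$. This is impossible near a common point.
\end{proof}

Let $\cW$ be the set of unit vectors $\nu$ tangent to $\tS$ for which $\gamma_\nu$ is a null line. It is closed and $\Gamma$-invariant, so $\cW/\Gamma$ is compact. Each of its elements is a normal vector of the section of exactly one wall.

\begin{lemma}\label{converge}
Let $\nu_j\to\nu$ in $\cW$, and let $\Sigma_j$ and $\Sigma$ be the corresponding sections. Then every compact subset of $\Sigma$ has a neighborhood in $\tS$ in which $\Sigma_j$, for large $j$, is the normal graph over $\Sigma$ of a function $u_j$. The functions $u_j$ tend to zero smoothly, and the normals of $\Sigma_j$ tend to that of $\Sigma$.
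\end{lemma}
\begin{proof}
Let $N_j$ and $N$ be the walls. Consider the set of $p\in N$ for which there are $p_j\in N_j$ with $p_j\to p$ and $T_{p_j}N_j\to T_pN$. In a convex neighborhood of such a point, the pieces $\exp_{p_j}(T_{p_j}N_j)$ of $N_j$ converge smoothly to the piece $\exp_p(T_pN)$ of $N$. So this nonempty set is open and closed, and equals $N$. The timelike lines $\R\times\{x\}$ are transverse to $N$, and each meets the achronal set $N_j$ at most once. Hence $N_j$ has no other sheet near $p$. It remains to intersect with $\tS$.
\end{proof}

We next linearize~\eqref{eq:graph}. On a section $\Sigma$ we have $\nabla_YL=\omega(Y)L$ for a one-form $\omega$. Let $\nabla^\Sigma$ and $\Ric^\Sigma$ be the connection and the Ricci tensor of $\Sigma$, and put
\[
\cD f=-\Hess f+df\otimes\omega+\omega\otimes df+f\Bigl(\sym\nabla^\Sigma\omega-\omega\otimes\omega+\tfrac12\bigl(\Ric^\Sigma-\Ric|_{T\Sigma}\bigr)\Bigr).
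\]
The trace $\cL=\tr\cD$ is the stability operator of Andersson--Mars--Simon~\cite{AMS}. For $f>0$, the equation $\cD f=0$ is the near-horizon equation, known to hold for foliations by non-expanding horizons~\cite{PLJ}.

\begin{lemma}\label{variation}
If a section is varied in $\tS$ with normal speed $f$, then the derivative of $\chi$ is $\cD f$ and that of $\theta$ is $\cL f$.
\end{lemma}
\begin{proof}
As $\chi=0$ on $\Sigma$, tangential variations contribute nothing. Let $\xi=f\nu$ be the variation field, and let $Y,Z$ be tangent fields commuting with $\xi$. Put $\alpha=df-f\omega$. Since $\langle L,\xi\rangle=f$, we have $\langle L,\nabla_Z\xi\rangle=\alpha(Z)$. Hence $\nabla_\xi L$, which is orthogonal to $L$, equals $-\alpha^\sharp$ modulo $L$. The derivative of $\langle\nabla_YL,Z\rangle$ is therefore
\begin{multline*}
\langle R(\xi,Y)L,Z\rangle+\langle\nabla_Y\nabla_\xi L,Z\rangle+\langle\nabla_YL,\nabla_Z\xi\rangle\\
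=-f\langle R(\nu,Y)Z,L\rangle-(\nabla^\Sigma_Y\alpha)(Z)+\omega(Y)\alpha(Z).
\end{multline*}
By symmetry we may take $Z=Y$. Put $b(v,w)=\langle R(v,Y)Y,w\rangle$; then $b(L,L)=0$ by~\eqref{eq:tidal}. The second fundamental form of $\Sigma$ in $\tM$ takes values in $\R L$, so it drops out of the Gauss equation. Thus
\begin{equation}\label{eq:gauss}
\Ric(Y,Y)-\Ric^\Sigma(Y,Y)=b(\nu,\nu)-b(T,T)=b(2\nu-L,L)=2b(\nu,L).
\end{equation}
Substituting this above gives $\cD f(Y,Y)$. The formula for $\theta$ follows because $\chi=0$.
\end{proof}

The following estimate is the Myers argument for Bakry--\'Emery Ricci tensors (see Qian~\cite{Qi}, and~\cite{KWW} for horizons), adapted to solutions that may change sign.

\begin{lemma}\label{myers}
Let $f\not\equiv0$ solve $\cD f=0$ on a section $\Sigma$. Then $df\neq0$ on the zero set of $f$, and every component $U$ of $\{f\neq0\}$ has diameter at most $\pi\sqrt{n/\lambda}$. In particular $\overline U$ is compact.
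\end{lemma}
\begin{proof}
Along a unit speed geodesic $c$ of $\Sigma$, put $z=f\exp(-\int\omega(c'))$. The equation $\cD f(c',c')=0$ reads
\begin{equation}\label{eq:ode}
2z''=\bigl(\Ric^\Sigma(c',c')-\Ric(c',c')\bigr)z .
\end{equation}
Thus $f$ vanishes along every geodesic on which it has a double zero. It follows that $f$ and $df$ have no common zero, and that $\{f=0\}$ is a totally geodesic hypersurface, possibly empty. So $\overline U$ is locally convex, and two points of $U$ are joined by a geodesic $c:[0,l]\to\overline U$ that is shortest in $\overline U$. This geodesic stays in $U$, since otherwise it would be tangent to $\partial U$.

Let $\psi(r)=\sin(\pi r/l)$. The second variation of length gives $\int\Ric^\Sigma(c',c')\psi^2\leq(n-2)\int\psi'^2$. Integration by parts gives
\[
\int\frac{z''}{z}\,\psi^2=\int\Bigl(\frac{z'}{z}\,\psi-\psi'\Bigr)^2-\int\psi'^2\geq-\int\psi'^2 .
\]
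By \eqref{eq:lambda}, \eqref{eq:tidal} and~\eqref{eq:ode}, we obtain $\lambda\int\psi^2\leq n\int\psi'^2$, that is, $l\leq\pi\sqrt{n/\lambda}$.
\end{proof}

We call a wall $N$ \emph{isolated} if no normal vector of its section is a limit of elements of $\cW$ belonging to other walls.

\begin{lemma}\label{limit}
A wall that is not isolated has compact section.
\end{lemma}
\begin{proof}
Let $\nu_j\to\nu$, with walls $N_j\neq N$, and let $u_j$ be as in Lemma~\ref{converge}. These functions solve~\eqref{eq:graph}, where $F(y,0,0)=0$. Hence $\Hess u_j=F_j(u_j,du_j)$, where the linear maps $F_j$ converge locally uniformly to the linearization of $F$. Let $\epsilon_j$ be the norm of $(u_j,du_j)$ at the base point of $\nu$. It is positive because $N_j\neq N$. By Gronwall's inequality along paths, $u_j/\epsilon_j$ is bounded in $C^2$ on compact sets. A subsequence converges in $C^1$ on compact sets to a solution $f\not\equiv0$ of the linearized equation, which is $\cD f=0$. If $f$ has no zero, Lemma~\ref{myers} shows that $\Sigma$ is compact.

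Otherwise, by the same lemma, $\{f\neq0\}$ has a relatively compact component, with nonempty boundary on which $df\neq0$. So, for a large $j$ that we now fix, $\{u_j\neq0\}$ has a relatively compact component $U$, with nonempty boundary $Z$ on which $du_j\neq0$. The set $U$ is a component of $\Sigma\setminus\Sigma_j$. The graph $U'$ of $u_j$ over $U$ is a component of $\Sigma_j\setminus\Sigma$, and its boundary is also $Z$.

In particular $N$ meets $N_j$, and Lemma~\ref{cross} applies. For $y\in\Sigma$, let $h(y)$ be the value of $t$ at which the generator of $N$ through $y$ meets $N_j$. Define $h'$ on $\Sigma_j$ in the same way. Following a generator of $N_j$ to $N\cap N_j$, and then a generator of $N$ back to $\tS$, we obtain a diffeomorphism $I:\Sigma_j\to\Sigma$ with $h\circ I=h'$. It is the identity on $\Sigma\cap\Sigma_j$, which is the zero set of both $h$ and $h'$.

If $u_j>0$ on $U$, then $U'\subset N^-$ and $U\subset N_j^+$, so that $h'>0$ on $U'$ and $h<0$ on $U$. If $u_j<0$, both signs are reversed. Hence $U$ and $I(U')$ are distinct relatively compact components of $\{h\neq0\}$, with the same boundary $Z$. Near each point of $Z$ they occupy the two sides of $Z$. The compact set $U\cup Z\cup I(U')$ is therefore open in $\Sigma$, and equals $\Sigma$.
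\end{proof}

To deal with isolated walls we use the following facts~\cite[Lemma 4.1]{AMS}. On a closed connected manifold, an operator of the form $-\Delta+(\text{lower order terms})$ has a real \emph{principal eigenvalue} $\mu$, whose eigenspace is spanned by a positive function $\varphi$. Its adjoint has the same principal eigenvalue, with a positive eigenfunction $\varphi^*$. When $\mu=0$, the Fredholm alternative shows that the range of the operator consists of the functions orthogonal to $\varphi^*$.

\begin{lemma}\label{cocompact}
Let $\Gamma_1$ be a subgroup of $\Gamma$ that preserves a wall $N$ and acts cocompactly on its section $\Sigma$. Let $\mu$ and $\varphi$ be the principal eigenvalue and eigenfunction of $\cL$ on $\Sigma/\Gamma_1$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\mu<0$, and $\Gamma_1$ has finite index in $\Gamma$;
\item[(ii)] $\mu=0$, $\cD\varphi=0$, and $\Sigma$ is compact.
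\end{enumerate}
\end{lemma}
\begin{proof}
We work in $S_1=\tS/\Gamma_1$. The group $\Gamma_1$ preserves $N^+$ and $N^-$. Let $A$ and $B$ be the images of $\overline{N^+}\cap\tS$ and $\overline{N^-}\cap\tS$. The image of a generator of $N$ misses $I^+(A)$ and $I^-(B)$. By Lemma~\ref{penrose}\,(ii), the following holds for small functions $u$ on $\Sigma/\Gamma_1$:
\begin{enumerate}
\item[$(*)$] the graph of $u$ has a future-free point if $u\leq0$, and a past-free point if $u\geq0$.
\end{enumerate}

The graph of $s\varphi$ has expansion $s\mu\varphi+O(s^2)$. Taking $s<0$, we get $\mu\leq0$ from $(*)$ and Lemma~\ref{penrose}\,(i). If $\mu<0$, this graph has no future-free point for small $s>0$, and no past-free point for small $s<0$. Then $B$ and $A$ are compact, and (i) holds.

Suppose that $\mu=0$, and normalize $\int\varphi^*=1$. For a smooth function $\psi$, the graph $\Sigma_s$ of $s\varphi+s^2\psi$ has expansion
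\[
\theta=s^2w+O(s^3),\qquad w=\cL\psi+Q,
\]
where $Q$ does not depend on $\psi$. Put $m=\int Q\varphi^*$. By the choice of $\psi$, we can make $w$ any smooth function with $\int w\varphi^*=m$. Taking $w=m$ and $s>0$, we see from $(*)$ that $m\leq0$.

Next put $\delta=\int|\cD\varphi|^2\varphi^*$, fix $a\in(0,1]$, and take
\[
w=m+a\bigl(|\cD\varphi|^2-\delta\bigr).
\]
Since $\chi$ vanishes along $N$, the form $\chi$ of $\Sigma_s$ at affine parameter $v\in[0,1]$ is $sE(y,v)+O(s^2)$. Here $E$ is smooth and independent of $\psi$, and $E(y,0)=\cD\varphi(y)$. For small $s<0$, the hypersurface $\Sigma_s$ has a future-free point by $(*)$. Apply Lemma~\ref{penrose}\,(i) at this point, divide by $s^2$, and let $s\to0$. We find a point $y$ with
\[
w(y)\geq\int_0^a|E(y,v)|^2\,dv\geq a|\cD\varphi(y)|^2-Ca^2,
\]
where $C$ is independent of $a$. As $m\leq0$, this gives $\delta\leq Ca$. Letting $a\to0$, we conclude that $\cD\varphi=0$. Lemma~\ref{myers}, applied to the lift of $\varphi$, shows that $\Sigma$ is compact.
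\end{proof}

\section{Proof of The Main Result.}\label{sec3}
In this section we assume that $\Gamma$ is infinite, so that $\tS$ is noncompact.

It is classical that $\tM$ then contains a null line. We need the following refinement, obtained by cutting $\tM$ along $\tS$ and regluing it by a small diffeomorphism.

\begin{lemma}\label{persist}
Let $W$ be a smooth vector field on $\tS$ that is invariant under a subgroup $\Gamma_0$ of finite index in $\Gamma$. Then there are a wall and a point $x$ of its section at which $\cL\langle W,\nu\rangle\geq0$.
\end{lemma}
\begin{proof}
Let $\Phi_j$ be the flow of $W$ at time $1/j$. By null completeness and compactness of $S$, there is $k_j$ such that $|t(\gamma_\nu(v))|<k_j$ for all unit vectors $\nu$ and all $|v|\leq j^2$. Take a point $q_j$ with $t(q_j)=-k_j$, and let $A_j$ be the compact set $J^+(q_j)\cap\tS$. The set $J^+(\Phi_jA_j)$ meets the connected noncompact slice $\{t=k_j\}$ in a nonempty compact set. Let $p_j$ be a boundary point of this compact set. Then
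\begin{equation}\label{eq:disjoint}
I^-(p_j)\cap\Phi_jA_j=\emptyset ,
\end{equation}
and an achronal segment of a null geodesic $\gamma_j^+=\gamma_{\nu_j^+}$ joins some $x_j\in\Phi_jA_j$ to $p_j$. By~\eqref{eq:disjoint}, $x_j$ is not interior to $\Phi_jA_j$ in $\tS$. Hence $x_j'=\Phi_j^{-1}(x_j)$ is not in $I^+(q_j)$, and an achronal segment of a null geodesic $\gamma_j^-=\gamma_{\nu_j^-}$ joins $q_j$ to $x_j'$. After translating by $\Gamma_0$ and passing to a subsequence, we may assume that $x_j\to x$ and that the vectors $\nu_j^\pm$ converge.

Let $0<v\leq j^2$. The points $\gamma_j^\pm(\pm v)$ are interior to these achronal segments, so they are not conjugate to $\gamma_j^\pm(0)$. Thus the future light cone of $\gamma_j^-(-v)$ cuts $\tS$ in a smooth germ of hypersurface $C_j^-(v)$ at $x_j'$, with normal $\nu_j^-$. Likewise the past light cone of $\gamma_j^+(v)$ gives a germ $C_j^+(v)$ at $x_j$, with normal $\nu_j^+$. At these points, \eqref{eq:ray} yields
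\begin{equation}\label{eq:cones}
\theta(C_j^-(v))\leq\frac{n-1}{v},\qquad\theta(C_j^+(v))\geq-\frac{n-1}{v}.
\end{equation}
The side of $C_j^-(v)$ opposite to its normal lies in $A_j$, and the side of $C_j^+(v)$ into which its normal points lies in $I^-(p_j)$. By~\eqref{eq:disjoint}, the germs $\Phi_jC_j^-(v)$ and $C_j^+(v')$ therefore have the same normal at $x_j$, and
\begin{equation}\label{eq:touch}
\chi(\Phi_jC_j^-(v))\geq\chi(C_j^+(v'))\qquad(0<v,v'\leq j^2).
\end{equation}
In particular $\nu_j^+$ and $\nu_j^-$ have the same limit $\nu$.

The geodesic $\gamma_\nu$ is a null line. Indeed, suppose that a timelike curve joins $\gamma_\nu(-v)$ to $\gamma_\nu(v)$, and let $z$ be the point where it meets $\tS$. For large $j$ we then have $z\in I^+(q_j)$ and $\Phi_j(z)\in I^-(p_j)$, contrary to~\eqref{eq:disjoint}. Let $\Sigma$ be the section of the wall of $\gamma_\nu$.

By~\eqref{eq:tidal}, the light cones of $\gamma_\nu(-v)$ and $\gamma_\nu(v)$ have $\chi=g/v$ and $\chi=-g/v$ at $x$. For fixed $v$ and large $j$, the nesting of the cones and~\eqref{eq:touch} give, at $x_j'$,
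\[
\chi(\Phi_j^{-1}C_j^+(v))\leq\chi(C_j^-(j^2))\leq\chi(C_j^-(v)).
\]
The outer terms tend to $-g/v$ and $g/v$, and $v$ is arbitrary. So the middle term tends to zero. Hence the $2$-jet $J_j$ of $C_j^-(j^2)$ at $x_j'$ converges to the $2$-jet $J$ of $\Sigma$ at $x$.

If a germ of hypersurface with $2$-jet $J'$ is moved by the flow of $W$ for time $\epsilon$, its expansion at the moving base point is a smooth function $\Theta(\epsilon,J')$. From \eqref{eq:cones} and~\eqref{eq:touch} with $v=v'=j^2$ we obtain
\[
\Theta(1/j,J_j)-\Theta(0,J_j)\geq-\frac{2(n-1)}{j^2}.
\]
Multiplying by $j$ and passing to the limit gives $\partial_\epsilon\Theta(0,J)\geq0$. By Lemma~\ref{variation}, the left-hand side is the value of $\cL\langle W,\nu\rangle$ at $x$.
\end{proof}

\begin{lemma}\label{exists}
Some wall has compact section.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{limit}, all walls are isolated. The sets of normal vectors of the sections then partition $\cW$ into open subsets, which are permuted by $\Gamma$. As $\cW/\Gamma$ is compact, there are finitely many $\Gamma$-orbits of walls, and the stabilizer of each wall acts cocompactly on its section. By Lemma~\ref{cocompact}, these stabilizers have finite index. Hence there are only finitely many walls $N_i$, and a subgroup $\Gamma_0$ of finite index preserves each of them.

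If two of these walls meet, their intersection is, by Lemma~\ref{cross}, a $\Gamma_0$-invariant continuous graph over a section. So $t$ is bounded on the intersection. After replacing $\tS$ by a later slice, we may therefore assume that the sections $\Sigma_i$ are pairwise disjoint. They are still noncompact, and the quotients $\Sigma_i/\Gamma_0$ are disjoint compact hypersurfaces of $\tS/\Gamma_0$. By Lemma~\ref{cocompact}, their principal eigenfunctions satisfy $\cL\varphi_i<0$. Choose a $\Gamma_0$-invariant vector field $W$ equal to $\varphi_i\nu$ along each $\Sigma_i$. This contradicts Lemma~\ref{persist}.
\end{proof}

It remains to propagate a compact section through $\tS$. We use a foliation by hypersurfaces of constant expansion, as Galloway--Ling~\cite{GL2} do in the rigid case of Penrose's theorem. For a wall $N$ we write $A=\overline{N^+}\cap\tS$ and $B=\overline{N^-}\cap\tS$.

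\begin{lemma}\label{foliate}
A compact section $\Sigma$ has a neighborhood foliated by normal graphs $\Sigma_s$, $|s|<\epsilon$, with $\Sigma_0=\Sigma$ and $\Sigma_s\subset B$ for $s>0$, such that the following holds. If $B$ is noncompact, then $\Sigma_s$ is the section of a wall for $s>0$. If $A$ is noncompact, then it is the section of a wall for $s<0$.
\end{lemma}
\begin{proof}
Lemma~\ref{cocompact}, with $\Gamma_1$ trivial, gives $\mu=0$. Denote by $\theta(u)$ the expansion of the graph of $u$. Consider the map
\[
C^{2,\alpha}(\Sigma)\times\R\to C^{\alpha}(\Sigma)\times\R,\qquad(u,\kappa)\mapsto\Bigl(\theta(u)-\kappa,\ \int_\Sigma u\Bigr).
\]
Its derivative at the origin is invertible, because the kernel of $\cL$ is $\R\varphi$ and its range contains no nonzero constant. We obtain smooth functions $u_s$ with $\int u_s=s$ whose graphs $\Sigma_s$ have constant expansion $\kappa(s)$. At $s=0$, the function $\partial_su_s$ is a positive multiple of $\varphi$. So these graphs foliate a neighborhood of $\Sigma$.

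By time reversal, it suffices to treat the case where $B$ is noncompact and $s>0$. By Lemma~\ref{penrose}\,(ii) and $(*)$, the hypersurface $\Sigma_s$ and all hypersurfaces close to it have a future-free point and a past-free point. Hence $\kappa(s)=0$ for $s>0$. The linearization $\cL_s$ of $\theta$ at $\Sigma_s$ thus annihilates the positive normal speed of the foliation, so its principal eigenvalue is zero.

Let $U\subset\Sigma_s$ be open and nonempty. By the Fredholm alternative, there is $\psi$ with $\cL_s\psi=-1$ outside $U$. For small $r>0$, the graph of $r\psi$ over $\Sigma_s$ has negative expansion outside $U$, so its future-free points lie over $U$. Letting $r\to0$, we find a future-free point of $\Sigma_s$ in $\overline U$. The graphs of $-r\psi$ give a past-free point in $\overline U$ in the same way. Both conditions are closed, so every point of $\Sigma_s$ is future-free and past-free.

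By Lemma~\ref{penrose}, $\chi=0$ on $\Sigma_s$, and its normal vectors belong to $\cW$. By uniqueness for~\eqref{eq:graph}, $\Sigma_s$ is an open subset of the section determined by any one of these vectors. Being compact, it is the whole section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cK\subset\cW$ be the set of normal vectors of compact sections. It is nonempty by Lemma~\ref{exists}, and closed by Lemma~\ref{limit}. If $\nu_j\to\nu$ in $\cK$, then by Lemma~\ref{converge} and connectedness, the sections $\Sigma_j$ are eventually graphs over the whole of $\Sigma$, and converge to it smoothly.

We claim that both sides of every compact section are noncompact. The set of $\nu\in\cK$ for which $A$ is compact is closed and $\Gamma$-invariant, and the volume of $A$ is a continuous $\Gamma$-invariant function on it. If this set were nonempty, the volume would attain a maximum. For the maximizing section, $B$ is noncompact, so Lemma~\ref{foliate} would give a section with a larger compact side $A$. Thus $A$ is never compact, and in the same way $B$ is never compact.

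By Lemma~\ref{foliate}, every compact section $\Sigma$ therefore has a product neighborhood foliated by compact sections $\Sigma_s$. Any section sufficiently close to $\Sigma$ is one of these leaves. Indeed, at a point where $s$ is maximal on it, it has the same normal as a leaf. So the projection $\cK\to\tS$ is a local homeomorphism. It is proper, hence a covering, and it has a continuous right inverse because $\tS$ is simply connected.

This right inverse is the normal field of a foliation of $\tS$ by compact sections, each of which has a saturated product neighborhood. Thus $\tS$ is a fiber bundle over a connected one-dimensional manifold. The base is $\R$, since $\tS$ is noncompact. Consequently $\tS$ is diffeomorphic to $\R\times\Sigma$, and $\Sigma$ is simply connected.

The group $\Gamma$ acts properly and cocompactly on a manifold with two ends, so it contains $\Z$ with finite index. Finally, the slice was arbitrary, so every point of $\tM$ lies on a wall with compact section.
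\end{proof}

\section{Proof of Corollary~\ref{cor}.}\label{sec4}
In case (ii) of Theorem~\ref{main}, $\Sigma$ is a closed simply connected manifold of dimension $n-1\geq1$, so $n\geq3$. Moreover, by~\eqref{eq:tidal}, there is a null vector $L$ with $\Ric(L,L)=0$ at every point. Either hypothesis of the corollary thus implies that $\pi_1(M)$ is finite, and so that $\tS$ is compact.

Suppose that an infinite group of isometries acts properly discontinuously on $\tM$. Infinitely many of its elements preserve the time orientation, and one of them, say $\phi$, satisfies $\phi(\tS)\cap\tS=\emptyset$. One of the two connected Cauchy hypersurfaces $\tS$ and $\phi(\tS)$ then lies in the chronological future of the other. So $\phi$ or $\phi^{-1}$ makes $\tM$ periodic in time. \hfill$\square$

\begin{remark}
Our results also contain the finiteness theorem of~\cite{Mu2}. Assume~\eqref{eq:AH} in place of (H). Let $L=T+\nu$ be null, let $Y$ be a unit vector orthogonal to $T$ and $\nu$, and let $b$ be as in the proof of Lemma~\ref{variation}. The form $b-kg$ is positive semidefinite on $Y^\perp$, so $b(L,L)\geq0$. Hence $\Ric(L,L)\geq0$. Equality forces $b(L,L)=0$, and then $b(\nu,L)=k$ and $\Ric(Y,Y)\geq nk$. Thus (H) holds. If $\Gamma$ were infinite, Lemmas~\ref{exists} and~\ref{cocompact} would give a positive solution of $\cD f=0$. By \eqref{eq:gauss} and~\eqref{eq:ode}, we would obtain a positive solution of $z''=-kz$ on $\R$, which does not exist.
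\end{remark}

\end{document}
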